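\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Backtracking estimates and linear pieces]{Quenched backtracking estimates and linear pieces of the rate functions for random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a nestling random walk in an i.i.d.\ uniformly elliptic environment on $\Z^d$ which satisfies Sznitman's condition $(T)$. In 2009, Peterson and Zeitouni showed that its averaged large deviation rate function is linear near the origin along rays close to the direction of the velocity. We prove that for $d\ge4$ it is linear near the origin along every ray, and that the slope and the length of the linear piece are analytic in the direction. In other words, the associated phase transition is of first order in all directions. For the quenched rate function we obtain linear pieces along all rays in every dimension $d\ge2$. For non-nestling walks outside an explicit degenerate class, both results hold for all $d\ge2$. The key step is an estimate on atypical quenched exit probabilities: environments which make backtracking cheap are superexponentially rare.
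\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We study the large deviation rate functions of random walk in random environment (RWRE) near the origin. In dimensions larger than one, linear pieces of these functions have so far been found only in directions close to that of the velocity. Here we find them in all directions. The main tool is a bound on the probability of atypical quenched exit behavior, which builds on the method of Drewitz and Ram\'irez \cite{DR12}.

We first describe the model. An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x,\cdot)$ on the $2d$ unit vectors $e$. Under $\PP$ these vectors are i.i.d., and $\omega(x,e)\ge\kappa$ for a constant $\kappa>0$. The \emph{quenched law} $P_{x,\omega}$ is that of the Markov chain $(X_n)$ which starts at $x$ and steps from $y$ to $y+e$ with probability $\omega(y,e)$. The \emph{averaged law} is $P_x:=\E P_{x,\omega}$. We write $|x|$ for the maximum norm, $B(x,r)$ for the corresponding closed ball in $\Z^d$, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

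Varadhan \cite{Va03} proved that $X_n/n$ satisfies a large deviation principle under $P_0$, and under $P_{0,\omega}$ for $\PP$-a.e.\ $\omega$, with deterministic convex rate functions $I_a$ and $I_q$. The quenched nestling case is due to Zerner \cite{Ze98}. Varadhan also showed that, with $\mathcal S$ the support of the law of $\omega(0,\cdot)$,
\begin{equation}\label{eq:origin}
I(0):=I_a(0)=I_q(0)=-\log\min_{\theta\in\R^d}\max_{p\in\mathcal S}\sum_e p(e)e^{\theta\cdot e};
\end{equation}
see also \cite{DRSZ24}. The convex conjugate of $I_a$ is
\[
\Lambda(\theta):=\lim_{n\to\infty}n^{-1}\log E_0e^{\theta\cdot X_n}.
\]
Let $\K$ be the compact convex set on which $\Lambda$ attains its minimum $-I(0)$, and let $s_\K(x):=\max_{\theta\in\K}\theta\cdot x$. The function $I(0)+s_\K$ is the tangent cone of $I_a$ at the origin.

\begin{definition}
A rate function $I$ is \emph{conical at the origin} if there is $\varepsilon>0$ such that $I(tx)-I(0)=t\,(I(x)-I(0))$ whenever $|x|\le\varepsilon$ and $t\in[0,1]$.
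\end{definition}

Informally, this says that an optimal way of achieving a small velocity is to wait in a trap and then to travel at a speed which is not small. In dimension one the linear pieces are described in \cite{GdH94,CGZ00}. They may be absent: for a walk which is transient with zero speed, $I_q$ is not conical. In higher dimensions traps are more expensive, which suggests the following.

\begin{question}\label{q}
Let $d\ge2$. Are $I_a$ and $I_q$ conical at the origin?
\end{question}

To state what is known, recall that the walk is \emph{nestling} if $0$ lies in the convex hull of the drifts $\sum_ep(e)e$, $p\in\mathcal S$. Put $T^\ell_L:=\inf\{n:\ell\cdot X_n\ge L\}$. Sznitman's \emph{condition $(T)$} \cite{Sz01} asks that for all $\ell$ in some nonempty open set of directions and all $b>0$,
\[
\limsup_{L\to\infty}L^{-1}\log P_0(T^{-\ell}_{bL}<T^\ell_L)<0 .
\]
For $d\ge2$ it implies that $X_n/n$ converges to a deterministic velocity $v\ne0$. It is equivalent to each of the stretched exponential conditions $(T)_\gamma$, $\gamma\in(0,1)$; see \cite{Sz02,DR12,BDR14,GR20}.

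For nestling walks satisfying $(T)$, Peterson and Zeitouni \cite{PZ09} proved that $I_a$ is analytic and $1$-homogeneous on an open set which contains the open segment from $0$ to $v$; see also Yilmaz \cite{Yi10}. For $d\ge4$, Yilmaz \cite{Yi11} showed that $I_q=I_a$ near this segment. These works perturb the regeneration structure of the walk, and so they only reach directions close to that of $v$. We know of no result on Question \ref{q} for the other directions, or for non-nestling walks. The analogous question for walks in random potentials has been answered by Sznitman \cite{Sz95} in the quenched Brownian setting, and by Kosygina and Mountford \cite{KM12} and Ioffe and Velenik \cite{IV12} in the averaged one. There the walk is killed locally and the averaged self-interaction is attractive. A nestling RWRE has neither property.

Some hypothesis is needed, since the rate function in a deterministic environment is strictly convex. Let $\theta_*$ be the minimizer in \eqref{eq:origin}, which is unique by strict convexity. Define the \emph{reduced environment}
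\[
\bar\omega(x,e):=\omega(x,e)e^{\theta_*\cdot e+I(0)},\qquad\text{so that }\sum_e\bar\omega(x,e)\le1 .
\]
We consider two cases:
\begin{enumerate}
\item[(I)] $\PP(\sum_e\bar\omega(0,e)<1)>0$;
\item[(II)] $\sum_e\bar\omega(0,e)=1$ a.s., and the walk in $\bar\omega$ satisfies $(T)$.
\end{enumerate}
For a nestling walk $\bar\omega=\omega$, so (II) is just condition $(T)$. A non-nestling walk satisfies (I) unless $\sum_e\omega(0,e)e^{\theta_*\cdot e}$ is a.s.\ constant.

Our first main result answers Question \ref{q} for the averaged rate function and describes the linear pieces exactly.

\begin{theorem}\label{thm:a}
Assume that $d\ge2$ and {\rm(I)} holds, or that $d\ge4$ and {\rm(II)} holds.
\begin{enumerate}
\item[(a)] The set $\K$ has nonempty interior and a real analytic boundary of strictly positive curvature. In particular, $s_\K$ is real analytic on $\R^d\setminus\{0\}$.
\item[(b)] There is a real analytic function $\rho:\mathbb S^{d-1}\to(0,\infty)$ such that for $u\in\mathbb S^{d-1}$ and $t\ge0$,
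\[
I_a(tu)=I(0)+t\,s_\K(u)\quad\Longleftrightarrow\quad t\le\rho(u).
\]
In particular, $I_a$ is conical at the origin.
\item[(c)] If $\theta\in\partial\K$ has outer unit normal $u$, then the subdifferential of $\Lambda$ at $\theta$ is the segment $[0,\rho(u)u]$.
\end{enumerate}
\end{theorem}

Part (c) says that $\nabla\Lambda$ jumps at every point of $\partial\K$, so that the transition is of first order. For the quenched rate function we cover all dimensions larger than one.

\begin{theorem}\label{thm:q}
Assume that $d\ge2$ and that {\rm(I)} or {\rm(II)} holds. Then $I_q$ is conical at the origin.
\end{theorem}

The difficulty in Theorem \ref{thm:a} is that under the averaged law a large deviation may be produced by an atypical environment, at a cost linear in the distance traveled. We must show that no environment available at this cost makes large loops cheap. This is the content of the next result.

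\begin{theorem}\label{thm:back}
Let $d\ge4$, assume $(T)$, and let $\ell\cdot v>0$. For every $M>0$ there is $c>0$ such that
\[
\limsup_{L\to\infty}L^{-1}\log\PP\big(P_{0,\omega}(T^{-\ell}_L<\infty)\ge e^{-cL}\big)\le-M .
\]
\end{theorem}

\begin{remark}
(a) Theorem 1.5 of \cite{DR12} bounds the probability that a forward exit is very unlikely in the quenched sense. Theorem \ref{thm:back} bounds the probability that a backward exit is not very unlikely. Condition $(T)$ gives such a bound at once for some $M>0$; the point is that $M$ is arbitrary.

(b) We do not prove Theorem \ref{thm:a} in case (II) for $d=2,3$. The restriction comes only from Lemma \ref{lem:green}, where the Green function has to be summable along lines.
\end{remark}

The proof of Theorem \ref{thm:back} follows the plan of \cite{DR12}, which in turn rests on Berger's work \cite{Be12}. One uses ellipticity to move the walk to a convenient position, and then replaces it by an auxiliary walk which is forced to spread out, so that an obstructing environment has to be atypical in many places. The resulting exit estimate is fed into a bound on moments of a quenched probability. We need such an estimate for many starting points at once, and we enforce the spreading by a variational problem instead of the random direction event used there. The passage to Theorem \ref{thm:a} uses skeletons and irreducible bridges as in Ornstein--Zernike theory \cite{CC86,IV08,IV12}. The use of lattice animals for Theorem \ref{thm:q} goes back to \cite{Sz95}.

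In Section \ref{sec:main} we deduce the three theorems from two propositions. These are proved in Sections \ref{sec:many} and \ref{sec:gap}. The Appendix contains estimates on Green functions and lattice animals.

\section{Proofs of the main results}\label{sec:main}

Passing from $\omega$ to $\bar\omega$ multiplies the weight of a path with $N$ steps and displacement $Y$ by $e^{\theta_*\cdot Y+I(0)N}$. It therefore replaces each rate function $I(x)$ by $I(x)-I(0)-\theta_*\cdot x$ and translates $\K$. Hence in proving Theorems \ref{thm:a} and \ref{thm:q} we may and do write $\omega$ for $\bar\omega$, with a new $\kappa$. The walk is then killed at $x$ with probability $1-\sum_e\omega(x,e)$, and
\[
I(0)=0,\qquad\Lambda\ge0,\qquad\K=\{\Lambda=0\}.
\]
Constants $c,C>0$ may change from line to line.

For a finite nearest-neighbor path $\gamma=(\gamma_0,\dots,\gamma_N)$ we write $N=N(\gamma)$, $Y(\gamma):=\gamma_N-\gamma_0$ and $\rad(\gamma):=\max_t|\gamma_t-\gamma_0|$. Its quenched and averaged weights are
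\[
w(\gamma):=\prod_{t<N}\omega(\gamma_t,\gamma_{t+1}-\gamma_t),\qquad W(\gamma):=\E w(\gamma).
\]
The sites $\gamma_t$ with $t<N$ are its \emph{departure sites}. The weight $W$ is multiplicative under concatenation of paths with disjoint sets of departure sites. By ellipticity,
\begin{equation}\label{eq:conf}
\sum_{\gamma:\ \gamma_0=x,\ \rad(\gamma)\le r}w(\gamma)\le C(r)\qquad\text{for all $x$ and $\omega$}.
\end{equation}
Let $G(x,y)$ be the total quenched weight of the paths from $x$ to $y$, and $G_r(x,y)$ that of those with radius exactly $r$. The latter depends only on the environment in $B(x,r)$. With $F(x,y):=P_{x,\omega}(X\text{ visits }y)$ we have $G(x,y)=F(x,y)G(y,y)\le G(y,y)$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:basic}
Let $d\ge2$ and assume {\rm(I)} or {\rm(II)}. Then $G(0,0)$ has moments of all orders. For each $p\ge1$ there are $\theta_0\in\R^d$ and $c,C>0$ such that $\|G_r(0,y)\|_p\,e^{\theta_0\cdot y}\le Ce^{-cr}$ for all $r$ and $y$.
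\end{lemma}

Whenever a vector $\ell$ with $|\ell|_1=1$ is fixed, we call $\ell\cdot x$ the \emph{level} of $x$. One step changes the level by at most one. Under $(T)$ and for $\ell\cdot v>0$, put
\[
\chi(z):=P_{z,\omega}(\ell\cdot X_n\ge\ell\cdot z\ \ \forall n),\qquad q:=\E\chi(0)>0 .
\]
The first proposition is the exit estimate for many starting points.

\begin{proposition}\label{prop:many}
Let $d\ge4$, assume $(T)$, and let $|\ell|_1=1$ and $\ell\cdot v>0$. There are $c,k_0>0$ such that for all integers $k\ge k_0$, $n\ge1$ and all sites $z_1,\dots,z_n$ whose levels differ pairwise by at least $k-1$,
\[
\PP\big(\chi(z_j)\le q\kappa^{dk}/4\ \text{ for all }j\big)\le\exp\{-cnk^{4/3}\}.
\]
\end{proposition}

For the second one, let
\[
Z(\theta,\lambda):=\sum_{\gamma:\,\gamma_0=0}W(\gamma)e^{\theta\cdot Y-\lambda N}=\sum_{n\ge0}e^{-\lambda n}E_0e^{\theta\cdot X_n}.
\]
This is finite if $\lambda>\Lambda(\theta)$ and infinite if $\lambda<\Lambda(\theta)$. Let $\cO$ be the interior of $\{\theta:Z(\theta,0)<\infty\}$. It is a convex subset of $\K$, and it is nonempty by Lemma \ref{lem:basic}. Given $\ell$, call $t$ a \emph{cut time} of $\gamma$ if $0<t<N$ and
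\[
\ell\cdot\gamma_s<\ell\cdot\gamma_t\le\ell\cdot\gamma_{s'}\qquad\text{for all }s<t\le s'.
\]
Let $\cN$ be the set of paths from $0$ without cut times.

\begin{proposition}\label{prop:gap}
Under the assumptions of Theorem \ref{thm:a}, let $\theta\in\partial\cO$, $\theta_0\in\cO$ and $\ell:=(\theta-\theta_0)/|\theta-\theta_0|_1$. Then for some $c>0$,
\[
\sum_{\gamma\in\cN}W(\gamma)\,(1+N)\,e^{\theta\cdot Y+c\rad(\gamma)}<\infty .
\]
\end{proposition}

The proof of Proposition \ref{prop:gap} uses Theorem \ref{thm:back}, so we begin with that theorem.

\subsection{Proof of Theorem \ref{thm:back}}

Normalize $|\ell|_1=1$. If $\ell\cdot e>0$, then $G(0,0)\le1/(\kappa\chi(e))$. So Proposition \ref{prop:many} with $n=1$ gives $\PP(G(0,0)>e^t)\le Ce^{-ct^{4/3}}$. For $\hat G_L:=\max_{|z|\le L^2}G(z,z)$ it follows that
\begin{equation}\label{eq:trap}
\PP\big(\hat G_L>\exp\{L^{4/5}\}\big)\le C\exp\{-cL^{16/15}\}.
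\end{equation}
Let $E_L$ be the $P_{0,\omega}$-probability that the walk leaves $B(0,L^2)$ and is at a nonpositive level then or later. By \eqref{eq:radius} in the Appendix,
\begin{equation}\label{eq:EL}
\E E_L\le Ce^{-cL^2}.
\end{equation}
Let $Q_L(z)$ be the $P_{z,\omega}$-probability that the walk reaches a level $\le\ell\cdot z-L$ before any level $>\ell\cdot z$. It depends only on the environment at levels in $(\ell\cdot z-L,\ell\cdot z]$.

\begin{lemma}\label{lem:seed}
For $L$ large, $\PP(Q_L(0)>\exp\{-L^{49/50}\})\le\exp\{-cL(\log L)^{1/3}\}$.
\end{lemma}

\begin{proof}
Let $k:=\lfloor\log L/(100d\log(1/\kappa))\rfloor$, $n:=\lfloor L/k\rfloor-1$ and $\delta:=q\kappa^{dk}/4\ge qL^{-1/100}/4$. Call $j\in\{1,\dots,n\}$ bad if some $z\in B(0,L^2)$ with level in $(-jk-1,-jk]$ has $\chi(z)\le\delta$. By Proposition \ref{prop:many} and a union bound, the probability that at least $n':=\lceil n/2\rceil$ indices are bad is at most
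\[
2^n(3L^2)^{dn'}\exp\{-cn'k^{4/3}\}\le\exp\{-cL(\log L)^{1/3}\}.
\]
Suppose that fewer indices are bad. After its first visit to a level $\le-jk$, the walk has to go strictly below its current level in order to reach a level $\le-(j+1)k$. The strong Markov property at these visits gives $Q_L(0)\le(1-\delta)^{n/2}+E_L$. The first term is at most $\frac12\exp\{-L^{49/50}\}$. By \eqref{eq:EL} and Markov's inequality, so is the second, outside an event of probability $Ce^{-cL^2}$.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $M\ge1$. For $L_0$ large enough, $a:=L_0^{-1/20}$ and $p:=M/a$,
\[
\Psi(L):=\|Q_L(0)\|_p\le\exp\{-aL-L^{19/20}\}\qquad\text{for all integers }L\ge L_0 .
\]
\end{lemma}

\begin{proof}
Note that $L^{19/20}\le aL$ for $L\ge L_0$. If $L_0\le L\le L_0^2$ and $L_0$ is large, Lemma \ref{lem:seed} gives
\[
\Psi(L)\le\exp\{-L^{49/50}\}+\exp\{-caL(\log L)^{1/3}/M\}\le2e^{-3aL}\le e^{-2aL}.
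\]

For $L>L_0^2$ we use induction. Put $r:=\lceil L^{9/10}\rceil\in[L_0,L)$ and $m:=\lfloor L/(r+2)\rfloor$. For $0\le j<m$ let $S_j$ be the slab of levels in $(-(j+1)(r+2),-j(r+2)]$. Let $A_j$ be the set of sites of $B(0,L^2)$ with level in $(-j(r+2)-1,-j(r+2)]$.

Take a path counted in $Q_L(0)$ which stays in $B(0,L^2)$. Consider its last uninterrupted stay in $S_j$ before it first goes below $S_j$. The highest site of this stay lies in $A_j$. From that site the path descends by $r$ without exceeding the level of the site. These $m$ descents occur in order and do not overlap in time. The paths leading to the start of a descent have total weight at most $\hat G_L$, so
\[
Q_L(0)\le E_L+\hat G_L^m\prod_{j<m}\sum_{z\in A_j}Q_r(z).
\]
The $j$th factor depends only on the environment in $S_j$, so the factors are independent. Since $Q_L\le1$, displays \eqref{eq:trap} and \eqref{eq:EL} yield
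\[
\Psi(L)\le\big((3L^2)^d\exp\{L^{4/5}\}\Psi(r)\big)^m+C\exp\{-caL^{16/15}/M\},
\]
with $c,C$ independent of $L_0$. We have $mr\ge L-2L^{9/10}$ and $mr^{19/20}\ge\frac12L^{0.955}$. By the induction hypothesis the first term is at most $\exp\{-aL-\frac12L^{0.955}+4L^{0.9}\}$. For $L_0$ large, each of the two terms is at most $\frac12\exp\{-aL-L^{19/20}\}$.
\end{proof}

Now cut a path which reaches a level $\le-L$ at the time of its highest level before doing so. This gives
\[
P_{0,\omega}(T^{-\ell}_L<\infty)\le E_L+\hat G_L\sum_{|z|\le L^2}Q_L(z).
\]
By Lemma \ref{lem:ind} and Markov's inequality, $\PP(Q_L(z)>e^{-aL/2})\le e^{-ML/2}$. Together with \eqref{eq:trap} and \eqref{eq:EL}, this shows that for $L$ large the left-hand side is smaller than $e^{-aL/4}$ outside an event of probability $e^{-ML/3}$. Since $M$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:a}}

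Fix $\theta\in\partial\cO$ and $\ell$ as in Proposition \ref{prop:gap}. A path with $N\ge1$ is a \emph{bridge} if $\ell\cdot\gamma_0\le\ell\cdot\gamma_t<\ell\cdot\gamma_N$ for all $t<N$. It is \emph{irreducible} if it has no cut time. Let
\[
\Phi(\theta',\lambda):=\sum_{\gamma\in\cN\text{ a bridge}}W(\gamma)e^{\theta'\cdot Y-\lambda N},\qquad
H(\theta'):=\sum_{\gamma\in\cN}W(\gamma)e^{\theta'\cdot Y}.
\]
By Proposition \ref{prop:gap} there is an open neighborhood $U$ of $\theta$ on which $H$ is finite, $\Phi$ is continuously differentiable on $U\times[0,\infty)$, and $\Phi(\cdot,0)$ and $\partial_\lambda\Phi(\cdot,0)$ are analytic.

Cut a path at all its cut times. The pieces have no cut times, their sets of departure sites are disjoint, and all but the first and the last are bridges. Moreover, every bridge is a concatenation of irreducible bridges in exactly one way. Hence for $\theta'\in U$ and $\lambda\ge0$,
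\[
\sum_{j\ge0}\Phi(\theta',\lambda)^j\le Z(\theta',\lambda)\le H(\theta')+H(\theta')^2\sum_{j\ge0}\Phi(\theta',\lambda)^j .
\]
So $Z(\theta',\lambda)<\infty$ if and only if $\Phi(\theta',\lambda)<1$. Since $\theta\in\partial\cO$, continuity gives $\Phi(\theta,0)=1$. Since $\Phi$ is strictly decreasing in $\lambda$, we also get, for $\theta'\in U$,
\begin{equation}\label{eq:root}
\begin{aligned}
&\Lambda(\theta')=0&&\text{if }\Phi(\theta',0)\le1,\\
&\Lambda(\theta')>0\ \text{ and }\ \Phi(\theta',\Lambda(\theta'))=1&&\text{if }\Phi(\theta',0)>1 .
\end{aligned}
\end{equation}
Bridges have $\ell\cdot Y>0$, so $\ell\cdot\nabla_\theta\Phi>0$, and therefore $\theta\in\partial\K$. Thus $\cO\subset\K$ and $\partial\cO\subset\partial\K$. By convexity, $\K$ is the closure of $\cO$.

Let $e$ be a unit vector maximizing $\ell\cdot e$. For every unit vector $e'$, the steps $e,e,e',e,e$ form a bridge. So the displacements of bridges, and hence those of irreducible bridges, span $\R^d$. Consequently the Hessian of $\Phi(\cdot,0)$ is positive definite. By \eqref{eq:root}, $\partial\K\cap U$ is a regular level set of this analytic function. Hence $\partial\K$ is analytic and positively curved, and its Gauss map is an analytic diffeomorphism onto $\mathbb S^{d-1}$. This proves (a).

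Put
\[
x(\theta):=\frac{\nabla_\theta\Phi(\theta,0)}{-\partial_\lambda\Phi(\theta,0)} .
\]
The denominator is finite and positive, so $x(\theta)$ is a positive multiple of the outer normal at $\theta$. Expanding $\Phi$ to first order in \eqref{eq:root}, and using that $\Lambda$ is Lipschitz, we obtain
\[
\Lambda(\theta')=\max\{x(\theta)\cdot(\theta'-\theta),0\}+o(|\theta'-\theta|).
\]
Hence the subdifferential is $\partial\Lambda(\theta)=[0,x(\theta)]$. The same argument applies at all points of $\partial\K\cap U$ with the same $\Phi$, so $x(\cdot)$ is analytic on $\partial\K$. Writing $x(\theta)=\rho(u)u$, with $u$ the outer unit normal at $\theta$, we get (c).

Finally, $I_a$ is the conjugate of $\Lambda$, and $\Lambda=0$ on $\K$. So $I_a(x)=s_\K(x)$ if and only if $x\in\partial\Lambda(\theta)$ for some $\theta\in\K$. Since $\partial\Lambda=\{0\}$ in the interior of $\K$, (b) follows from (c). \qed

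\subsection{Proof of Theorem \ref{thm:q}}

We first show that the walk can reach a distant site in linear time at almost no extra cost.

\begin{lemma}\label{lem:time}
There is $C_1\ge2d$ such that for $|y|$ large, with $\PP$-probability at least $1/2$,
\[
\sum_{m\le C_1|y|}P_{0,\omega}(X_m=y)\ge\tfrac14G(0,y).
\]
\end{lemma}

\begin{proof}
Take $\theta_0$ from Lemma \ref{lem:basic} with $p=2(d+1)$. Let $\gamma$ be a path from $0$ to $y$ and let $\eta$ be its chronological loop erasure. We bound the length of $\eta$ and then the length of the erased loops.

Fix $K\ge1$ and put $n:=|y|$. Let $u_0:=0$, and let $u_{i+1}$ be the first site of $\eta$ after $u_i$ at distance $K$ from $u_i$. If $\eta$ has more than $n(2K+1)^d$ sites, then $u_0,\dots,u_n$ are defined and distinct, and $\gamma$ passes through them in this order. The total weight of such $\gamma$ is therefore at most
\begin{equation}\label{eq:longLE}
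e^{-\theta_0\cdot y}\,V\,(2K+1)^{dn}\max_{(u_i)}\prod_{i<n}\xi(u_i),
\end{equation}
where the maximum is over sequences of distinct sites from $0$ with increments of norm $K$, and
\[
\xi(u):=\sum_{x:\,|x-u|=K}G(u,x)e^{\theta_0\cdot(x-u)},\qquad V:=\sum_uG(u,y)e^{\theta_0\cdot(y-u)}.
\]
By Lemma \ref{lem:basic}, $\E V\le C$. Splitting $G=\sum_rG_r$ writes $\xi=\sum_{r\ge K}\xi_r$, where $\xi_r(u)$ depends on the environment in $B(u,r)$ and $\|\xi_r(0)\|_{d+1}\le CK^de^{-cr}$. The sites $u_0,\dots,u_{n-1}$ lie in a connected set of at most $dKn$ sites. So Lemma \ref{lem:animals} gives $\E\max\sum_{i<n}\xi(u_i)\le Ce^{-cK}n$.

By Markov's inequality and the inequality of arithmetic and geometric means, with probability at least $4/5$ the quantity \eqref{eq:longLE} is at most $C\big(Ce^{|\theta_0|_1}(2K+1)^de^{-cK}\big)^n$. Fix $K$ so large that this is at most $\frac12\kappa^{dn}\le\frac12G(0,y)$ for large $n$.

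Next, $\gamma$ is obtained from $\eta$ by inserting at each $\eta_i$ a closed path which avoids $\eta_0,\dots,\eta_{i-1}$. Under the normalized weights and given $\eta$, these closed paths are independent. The trivial closed path has weight $1$, so the one at $z$ has mean length at most $\zeta(z):=\sum_r\zeta_r(z)$. Here $\zeta_r(z)$ is the sum of $Nw$ over closed paths at $z$ of radius $r$. Cutting such a path at a marked time produces two paths of radius at most $2r$, one of which has radius at least $r/2$. Hence
\[
\zeta_r(0)\le\sum_{|x|\le r}\ \sum_{r/2\le\max(r',r'')\le2r}G_{r'}(0,x)G_{r''}(x,0).
\]
Lemma \ref{lem:basic} and the Cauchy--Schwarz inequality give $\|\zeta_r(0)\|_{d+1}\le Ce^{-cr}$. By Lemma \ref{lem:animals}, with probability at least $4/5$ every $\eta$ with at most $n(2K+1)^d$ sites has $\sum_i(1+\zeta(\eta_i))\le Cn$. Then at least half of the weight of the paths with loop erasure $\eta$ is carried by paths of length at most $2Cn$. This proves the lemma.
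\end{proof}

Fix $u\in\R^d$ with $|u|=1$, fix $s\ge C_1$, and choose $y_n\in\Z^d$ with $|y_n-nu|\le1$. Apply the large deviation lower bound at time $\lfloor sn\rfloor$ to a small ball around $u/s$, and use ellipticity to continue to $y_n$. This gives, a.s.,
\[
\liminf_{n\to\infty}n^{-1}\log G(0,y_n)\ge-sI_q(u/s).
\]
With probability at least $1/2$, the inequality of Lemma \ref{lem:time} holds for infinitely many $y_n$. Along a subsequence there are then times $m_n$ with $m_n/n\to s'\in[1,C_1]$ and $P_{0,\omega}(X_{m_n}=y_n)\ge G(0,y_n)/(Cn)$. The large deviation upper bound yields $s'I_q(u/s')\le sI_q(u/s)$. Since $I_q$ is convex and $I_q(0)=0$, the map $s\mapsto sI_q(u/s)$ is nonincreasing. It is therefore constant on $[C_1,\infty)$. So $I_q$ is conical, with $\varepsilon=1/C_1$. \qed

\section{Proof of Proposition \ref{prop:many} and auxiliary results}\label{sec:many}

In this section there is no killing and the assumptions of Proposition \ref{prop:many} are in force.

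\subsection{Heuristics leading to Proposition \ref{prop:many}}

At the price of a factor $\kappa^{dk}$, we may start the walk at a uniform point of one of $n$ cubes of side $k$ next to the $z_j$. In a typical environment, the expected number of visits of this walk to any site is much smaller than $1/(nk)$, because for $d\ge4$ the Green function is summable along lines. If no site is visited more than $b$ times on average, then each site has little influence on the escape probability, and one expects deviations of probability $e^{-c/b}$.

An atypical environment, however, may funnel the walk through a few sites. We therefore pass to an auxiliary walk, which is killed just enough to keep all loads below $b$. The killing rates are chosen by a minimization problem, and it is to the value of this problem that we apply a concentration inequality.

\subsection{Auxiliary walk}

We use the following form of the bounded differences inequality \cite[Theorem 6.7]{BLM13}. Let $f$ be a function of finitely many independent variables, and let $f^{(x)}$ be its supremum over the $x$th variable with the others fixed. If $\sum_x(f^{(x)}-f)^2\le\nu$ everywhere, then
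\begin{equation}\label{eq:BLM}
\PP(f<\E f-t)\le e^{-t^2/(2\nu)}\qquad\text{for all }t>0.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\pi$ be a finitely supported probability measure on $\Z^d$ and let $b,t>0$. Put $U(x):=\sum_y\pi(y)G(y,x)$ and $\Xi:=\sum_x\E[U(x);U(x)>b]$. Then
\[
\PP\Big(\sum_y\pi(y)\chi(y)<q-\Xi-t\Big)\le\exp\{-\kappa^4t^2/(16b)\}.
\]
\end{lemma}

\begin{proof}
Take a ball $B=B(0,R)$ containing the support of $\pi$. For $y$ in the support, let $D_y:=\{x\in B:\ell\cdot x\ge\ell\cdot y\}$ and let $\sigma$ be the exit time from $D_y$. For $\beta:B\to[0,\infty)$ define
\begin{align*}
h_y(x)&:=E_{x,\omega}\big[e^{-\sum_{j<\sigma}\beta(X_j)};\ \ell\cdot X_\sigma\ge\ell\cdot y\big],\\
g_y(x)&:=E_{y,\omega}\Big[\sum_{j<\sigma}\mathbf 1_{\{X_j=x\}}e^{-\sum_{i<j}\beta(X_i)}\Big],
\end{align*}
and
\[
f(\omega):=\min_{\beta\ge0}\Big\{\sum_y\pi(y)h_y(y)+b\sum_{x\in B}\beta(x)\Big\}.
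\]
The minimum is attained, since we may restrict to $\beta\le1/b$. Let $\chi_R(y)$ be the value of $h_y(y)$ for $\beta=0$. Then $f\le\sum_y\pi(y)\chi_R(y)$, and $\chi_R\downarrow\chi$ as $R\to\infty$.

\emph{The mean of $f$.} Discard the paths which meet $\{U>b\}$, and use $e^{-s}\ge1-s$ on the others. For every $\beta$ we get
\[
\sum_y\pi(y)h_y(y)\ge\sum_y\pi(y)\chi(y)-\sum_{x:\,U(x)>b}U(x)-b\sum_{x\in B}\beta(x).
\]
Hence $\E f\ge q-\Xi$.

\emph{The influence of one site.} Fix $\omega$ and a minimizer $\beta$. The derivative of $h_y(y)$ with respect to $\beta(x)$ is $-g_y(x)h_y(x)$. Minimality therefore gives the load bound
\begin{equation}\label{eq:load}
\sum_y\pi(y)g_y(x)h_y(x)\le b\qquad\text{for all }x\in B.
\end{equation}
Let $\omega'$ differ from $\omega$ only at $x$, and mark with a prime the quantities computed from $\omega'$ and the same $\beta$. Only those $y$ with $x\in D_y$ are affected. For them the resolvent identity reads
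\[
h'_y(y)-h_y(y)=g'_y(x)e^{-\beta(x)}\sum_e\big(\omega'(x,e)-\omega(x,e)\big)h_y(x+e).
\]
Let $\phi(z)\in[0,1]$ be the discounted probability of hitting $x$ from $z$ before time $\sigma$. It does not depend on $\omega(x,\cdot)$, and
\[
g_y(x)=\phi(y)\Big/\sum_e\omega(x,e)\big(1-e^{-\beta(x)}\phi(x+e)\big).
\]
Hence $g_y'(x)\le g_y(x)/\kappa$. Put $\bar h:=\sum_e\omega(x,e)h_y(x+e)$, so that $h_y(x)=e^{-\beta(x)}\bar h$. Put also $s_y(x):=e^{-\beta(x)}\sum_e\omega(x,e)|h_y(x+e)-\bar h|$. Since $\omega'(x,\cdot)-\omega(x,\cdot)$ has sum zero and $\omega\ge\kappa$,
\begin{equation}\label{eq:infl}
f(\omega')-f(\omega)\le\kappa^{-2}\sum_y\pi(y)g_y(x)s_y(x).
\end{equation}

\emph{The sum of the squared influences.} For $x\in D_y$ let
\[
\Delta_y(x):=\sqrt{h_y(x)}-e^{-\beta(x)}\sum_e\omega(x,e)\sqrt{h_y(x+e)} .
\]
Write $a_e:=\sqrt{h_y(x+e)}$, $\bar a:=\sqrt{\bar h}\le1$ and $\omega_e:=\omega(x,e)$. Then $\Delta_y(x)\ge e^{-\beta(x)}(\bar a-\sum_e\omega_ea_e)\ge0$. Moreover,
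\[
\sum_e\omega_e(a_e-\bar a)^2=2\bar a\Big(\bar a-\sum_e\omega_ea_e\Big),\qquad\sum_e\omega_e(a_e+\bar a)^2\le4\bar h .
\]
The Cauchy--Schwarz inequality gives $s_y(x)^2\le8h_y(x)\Delta_y(x)$. Summing the increments of $\sqrt{h_y}$ along the killed walk gives $\sum_xg_y(x)\Delta_y(x)\le\sqrt{h_y(y)}\le1$. Thus, by \eqref{eq:infl}, Cauchy--Schwarz and \eqref{eq:load},
\[
\sum_x(f^{(x)}-f)^2\le8\kappa^{-4}b\sum_y\pi(y)\sum_xg_y(x)\Delta_y(x)\le8\kappa^{-4}b .
\]
Now \eqref{eq:BLM} gives the assertion with $\chi_R$ in place of $\chi$, and we let $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:many}}

Choose signs $\epsilon_i\in\{\pm1\}$ with $\epsilon_i\ell_i\ge0$, and let $\Gamma_j:=z_j+\{y\in\Z^d:0\le\epsilon_iy_i\le k\ \forall i\}$. Each $y\in\Gamma_j$ is reached from $z_j$ in at most $dk$ steps, none of which decreases the level. So $\chi(z_j)\ge\kappa^{dk}\chi(y)$. Let $\pi$ be the average of the uniform distributions on $\Gamma_1,\dots,\Gamma_n$. On the event in the proposition, $\sum_y\pi(y)\chi(y)\le q/4$.

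Take $b:=1/(nk^{4/3})$ and $m:=15d$. By Lemma \ref{lem:green} and Minkowski's inequality,
\[
\|U(x)\|_m\le\frac Cn\sum_j(k+|x-z_j|)^{-7/5}.
\]
For $r\ge k$, at most $Cr/k$ of the $z_j$ lie in $B(x,r)$, because their levels are separated. Summing over dyadic $r$, we get
\[
\|U(x)\|_m\le\frac C{nk}\big(k+\min_j|x-z_j|\big)^{-2/5}.
\]
Since $2m/5>d$, it follows that
\[
\Xi\le b^{1-m}\sum_x\|U(x)\|_m^m\le Cb^{1-m}(nk)^{-m}\,nk^{d-2m/5}=Ck^{-4/3}.
\]
So $\Xi\le q/4$ for $k\ge k_0$, uniformly in $n$ and the $z_j$. Lemma \ref{lem:conc} with $t=q/4$ completes the proof. \qed

\section{Proof of Proposition \ref{prop:gap}}\label{sec:gap}

We first show that chains of large loops are expensive. This lets us cut a path into independent pieces, most of which advance in direction $\ell$. Such a path comes close to having a cut time in many places, and a local surgery shows that it is unlikely to have none.

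We have $\theta-t\ell\in\cO$ for all small $t>0$, and $\cO$ contains a neighborhood of $\theta_0$. Hence there is $c_0\in(0,1]$ such that
\begin{align}
\E G(0,y)\,e^{\theta\cdot y}&\le C_\delta e^{\delta|y|}&&\text{for all $\delta>0$ and all $y$},\label{eq:b1}\\
\E G(0,y)\,e^{\theta\cdot y}&\le Ce^{-c_0|y|}&&\text{if }\ell\cdot y\le c_0|y|.\label{eq:b2}
\end{align}

\subsection{Large loops}

\begin{lemma}\label{lem:loops}
For every $M>0$ and all $p$ large enough there is $C$ such that $\|G_r(0,0)\|_p\le Ce^{-Mr/p}$ for all $r$.
\end{lemma}

\begin{proof}
In case (I) this follows from Lemma \ref{lem:kill}, the bound $G_r(0,0)\le S_rG(0,0)$ with $S_r$ as in that lemma, and the Cauchy--Schwarz inequality.

In case (II), choose linearly independent $\ell_1,\dots,\ell_d$ with $\ell_i\cdot v>0$. A closed path at $0$ of radius $r$ visits a site $y$ with $|\ell_i\cdot y|\ge cr$ for some $i$. So it descends by $cr$ in direction $\ell_i$, starting either from $0$ or from $y$. Hence
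\[
G_r(0,0)\le G(0,0)\sum_{i\le d}\ \sum_{|z|\le r}G(z,z)\,P_{z,\omega}\big(\ell_i\cdot(X_n-z)\le-cr\text{ for some }n\big).
\]
Given $M'$, Theorem \ref{thm:back} shows that for all large $p$ the last factor has $2p$th moment at most $Ce^{-M'r}$. We conclude by H\"older's inequality and Lemma \ref{lem:basic}.
\end{proof}

For a site $z$ visited by $\gamma$, let $J(z)$ be the time interval from the first to the last visit. Put $r(z):=\max_{t\in J(z)}|\gamma_t-z|$. Given $R\ge1$, call $z$ \emph{big} if $r(z)\ge R$. A \emph{chain} of $\gamma$ is a sequence $z_1,\dots,z_m$ of big sites such that the balls $B(z_i,5r(z_i))$ and $B(z_j,5r(z_j))$ are at distance at most one if $|i-j|=1$, and disjoint if $|i-j|\ge2$. Let $\mathcal C_D$ be the set of paths from $0$ of radius $D$ which have a chain with $\sum_ir(z_i)\ge D/22$.

\begin{lemma}\label{lem:chain}
There are $R,c_1,C>0$ such that $\sum_{\gamma\in\mathcal C_D}W(\gamma)e^{\theta\cdot Y}\le Ce^{-c_1D}$ for all $D\ge1$.
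\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:loops} with $M:=176(|\theta|_1+1)$ and some $p>2$. Fix the endpoint $y$, the sites $z_i$ and the radii $r_i=r(z_i)$, and put $\Sigma:=\sum_ir_i\ge D/22$. Let $A$ be the set of even or of odd indices, chosen so that $\sum_{i\in A}r_i\ge\Sigma/2$.

The balls $B(z_i,r_i)$, $i\in A$, are disjoint, and hence so are the intervals $J(z_i)$. Delete the corresponding loops. What remains is a path from $0$ to $y$ which visits each of these $z_i$ exactly once, so $\gamma$ can be recovered from it and from the loops. The paths with the given data therefore have quenched weight at most $G(0,y)\prod_{i\in A}G_{r_i}(z_i,z_i)$. The factors in the product are independent. By H\"older's inequality, the expectation is at most
\[
(\E G(0,y))^{1-2/p}\,(\E G(0,y)^2)^{1/p}\prod_{i\in A}\|G_{r_i}(0,0)\|_p .
\]
Multiply by $e^{\theta\cdot y}$ and use \eqref{eq:b1} with $\delta=1/p$. We obtain at most
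\[
C^{m+1}\exp\Big\{\frac{(2|\theta|_1+1)D}p-\frac{M\Sigma}{2p}\Big\}\le C^{m+1}\exp\Big\{-\frac Dp-\frac{M\Sigma}{4p}\Big\},
\]
with $C$ independent of $R$. There are at most $(2D+1)^{2d}$ choices for $y$ and $z_1$. Given the radii and $z_i$, there are at most $(23r_ir_{i+1})^d$ choices for $z_{i+1}$. The total is at most
\[
C(2D+1)^{2d}e^{-D/p}\sum_{m\ge1}\Big(C\sum_{r\ge R}r^{2d}e^{-Mr/(4p)}\Big)^m,
\]
and the series converges for $R$ large.
\end{proof}

From now on $R$ is fixed as in Lemma \ref{lem:chain}.

\subsection{Skeleton}

Let $K\ge100R/c_0$ be an integer, to be chosen later. For a big site $z$, let $\hat J(z)$ be the largest time interval containing $J(z)$ during which $\gamma$ stays in $B(z,5r(z))$. Call a time \emph{free} if it belongs to no $\hat J(z)$. Put $t_0:=0$, and let $t_{i+1}$ be the first free time $t>t_i$ with $|\gamma_t-\gamma_{t_i}|\ge K$. Let $t_n$ be the last of these times which is defined.

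For $1\le i\le n$, the $i$th \emph{gap} is the union of the intervals $J(z)$ which contain $t_i$. Since $t_i$ is free, none of these $z$ is big. So during the gap the path stays in $B(\gamma_{t_i},2R)$, and in particular the gaps are disjoint. A gap does not meet $J(z')$ for any big $z'$, since otherwise it would be contained in $\hat J(z')$.

Remove the steps of $\gamma$ made inside the gaps. What remains are \emph{pieces} $\gamma^0,\dots,\gamma^n$, and $|Y(\gamma^i)|\ge K-4R\ge K/2$ for $i<n$.

\begin{lemma}\label{lem:pieces}
The pieces have disjoint sets of departure sites. A piece of radius $D>4K$ is a translate of a path in $\mathcal C_D$.
\end{lemma}

\begin{proof}
Suppose that $z$ is a departure site of $\gamma^i$ and of $\gamma^j$ with $i<j$. Then $J(z)$ contains $t_{i+1}$ and begins strictly before the gap at $t_{i+1}$. This contradicts the definition of the gap.

Let $\rad(\gamma^i)=D>4K$. Then $\gamma^i$ reaches distance $D-2R$ from $\gamma_{t_i}$. Consider the part of it from the last preceding time at distance $K$ from $\gamma_{t_i}$ up to one step before this happens. Its endpoints are at distance at least $D/2$ from each other. By the definition of $t_{i+1}$, none of its times is free, so each lies in some $\hat J(z)$. Such an interval contains no free time, and $J(z)$ meets no gap. Hence $J(z)$ lies in the time span of $\gamma^i$, and $z$ is big for $\gamma^i$ with the same $r(z)$.

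The part in question is thus covered by balls $B(z,5r(z))$ with $z$ big for $\gamma^i$. Take a shortest sequence of such balls which leads from one endpoint to the other, with consecutive balls at distance at most one. By minimality it is a chain, and $D/2\le\sum_j(10r(z_j)+1)\le11\sum_jr(z_j)$.
\end{proof}

Call $\gamma^i$ \emph{good} if $i<n$, $\rad(\gamma^i)\le4K$ and $\ell\cdot Y(\gamma^i)\ge c_0K/2$. Otherwise call it \emph{bad}. Put
\[
D_i:=\max\{\rad(\gamma^i),K\},\qquad S(\gamma):=\sum_iD_i,\qquad S^b(\gamma):=\sum_{i\text{ bad}}D_i .
\]
Note that $\rad(\gamma)\le2S$. Let $\varepsilon_1:=c_0/100$ and $\varepsilon_2:=\varepsilon_1/32$.

\begin{lemma}\label{lem:bad}
For $K$ large enough there is $c>0$ such that $\sum_{\gamma:\,S^b\ge\varepsilon_2S}W(\gamma)e^{\theta\cdot Y+cS}<\infty$.
\end{lemma}

\begin{proof}
Let $c_2:=\min\{c_0/24,c_1/4\}$ and $\delta:=c_2\varepsilon_2$. We estimate the sum of $We^{\theta\cdot Y+2c_2S^b-\delta S}$ over all paths from $0$. First fix the pieces with their positions, and sum the quenched weights of the gaps by \eqref{eq:conf}. Next take the expectation, which factorizes over the pieces by Lemma \ref{lem:pieces}. Then sum over the displacements of the gaps. Each gap contributes a factor $C$ which does not depend on $K$.

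It remains to sum over each piece separately. Consider first a piece with $i<n$. By \eqref{eq:b1}, the good ones contribute at most $Ce^{\delta K/2}e^{-\delta K}$. The bad ones of radius at most $4K$ satisfy $\ell\cdot Y\le c_0|Y|$ and $|Y|\ge K/2$. By \eqref{eq:b2} they contribute at most $Ce^{-c_0K/3}e^{8c_2K}e^{-\delta K}$. By Lemmas \ref{lem:chain} and \ref{lem:pieces}, those of larger radius contribute at most $Ce^{-\delta K}$. The last piece contributes a finite amount, by \eqref{eq:conf} and Lemma \ref{lem:chain}.

So the whole sum is at most $C(K)\sum_n(Ce^{-\delta K/2})^n$, which is finite for $K$ large. If $S^b\ge\varepsilon_2S$, then $2c_2S^b-\delta S\ge\delta S$.
\end{proof}

From now on $K$ is fixed as well.

\subsection{Surgery}

Let $m_0:=\lceil28/c_0\rceil$ and $k:=10K(m_0+1)$. Let $\gamma$ start at $0$, and let $h$ be an integer with $1\le h\le\ell\cdot Y(\gamma)-1$. Let $\sigma_h$ be the first time at which the level is at least $h$. Let $\sigma_h'\ge\sigma_h$ be the first time from which on the level is at least $\ell\cdot\gamma_{\sigma_h}$. Call $h$ a \emph{near-cut} if $\gamma$ stays in $B(\gamma_{\sigma_h},k)$ during $[\sigma_h,\sigma_h']$. Let $\nu(\gamma)$ be the number of near-cuts.

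\begin{lemma}\label{lem:near}
If $S^b<\varepsilon_2S$, then $\nu(\gamma)\ge S/(16Km_0)-2$.
\end{lemma}

\begin{proof}
Call an index $i$ \emph{regular} if every interval $A$ of indices containing $i$ satisfies $\sum_{j\in A\text{ bad}}D_j\le\varepsilon_1K|A|$. The other indices can be covered by intervals violating this inequality, with each index in at most two of them. So there are at most $2S^b/(\varepsilon_1K)\le S/(16K)$ of them. There are at least $S/(8K)$ good pieces, and hence at least $S/(16K)$ regular indices.

Let $i$ be regular and let $x_i$ be the starting point of $\gamma^i$. Let $x$ be a site of $\gamma^j$ or of the gap before it, and put $m:=|j-i|$. Among the $m+1$ pieces with indices from $i$ to $j$, at most $\varepsilon_1(m+1)$ are bad, and their radii sum to at most $\varepsilon_1K(m+1)$. Each gap has diameter at most $4R\le c_0K/25$. Adding up displacements, we find
\[
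|x-x_i|\le5K(m+1),\qquad\pm\,\ell\cdot(x-x_i)\ge c_0Km/4-5K,
\]
with sign $+$ if $j\ge i$ and $-$ if $j<i$. For $m\ge m_0$ the last bound is at least $2$. Since $\gamma^n$ is bad, regularity also forces $n-i\ge m_0$.

Suppose that $i\ge m_0$ and put $h:=\lfloor\ell\cdot x_i\rfloor$. Up to the end of $\gamma^{i-m_0}$ the level is below $h$, and from the start of $\gamma^{i+m_0}$ on it is at least $h+2$. So $1\le h\le\ell\cdot Y-1$, and $[\sigma_h,\sigma_h']$ lies between these two times. Hence $h$ is a near-cut. Regular indices which differ by at least $m_0$ give different values of $h$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:surgery}
There are $c,C>0$ such that $\sum_{\gamma\in\cN,\,Y=y}w(\gamma)e^{c\nu(\gamma)}\le C\,G(0,y)$ for all $y$ and $\omega$.
\end{lemma}

\begin{proof}
Fix a residue class $a$ modulo $2k+2$. Let $\gamma\in\cN$ and let $A$ be a set of near-cuts of $\gamma$ in this class. For each $h\in A$, replace the part of $\gamma$ during $[\sigma_h,\sigma_h']$ by a shortest path with the same endpoints. Choose this path by a fixed rule so that the steps which do not decrease the level come first. It then never goes below its initial level. The old and the new part both have all their levels in the window $[h-k,h+k+1]$, and the windows of the class are disjoint. Call the resulting path $\gamma'$.

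For each $h\in A$, the first time at which $\gamma'$ has level at least $h$ is a cut time of $\gamma'$, with level in the window of $h$. Conversely, suppose that $\gamma'$ has a cut time whose level lies in none of the windows of $A$. Then each window of $A$ lies entirely below or entirely above this level, according to whether its part comes before or after the cut time. Undoing the replacements gives a cut time of $\gamma$, which is impossible. Hence $A$ is determined by $\gamma'$ and $a$.

Given $\gamma'$, each inserted part starts at a known time and has at most $dk$ steps. It has weight at least $\kappa^{dk}$, and by \eqref{eq:conf} the parts it may have replaced have bounded total weight. So the paths $\gamma$ which produce $\gamma'$ have total weight at most $C_2^{|A|}w(\gamma')$, with $C_2=C_2(k)$. Let $\nu_a(\gamma)$ be the number of near-cuts in the class $a$. Summing over $A$ with weights $C_2^{-|A|}$, we obtain
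\[
\sum_{\gamma\in\cN,\,Y=y}w(\gamma)(1+1/C_2)^{\nu_a(\gamma)}\le G(0,y).
\]
Since $\nu_a\ge\nu/(2k+2)$ for some $a$, summing over $a$ gives the lemma.
\end{proof}

\subsection{Conclusion}

If $S^b<\varepsilon_2S$, then $\nu\ge c\rad(\gamma)-2$ by Lemma \ref{lem:near}. Since $|Y|\le\rad(\gamma)$, Lemma \ref{lem:surgery} and \eqref{eq:b1} give, for some $c>0$,
\[
\sum_{\gamma\in\cN,\,S^b<\varepsilon_2S}W(\gamma)e^{\theta\cdot Y+c\rad(\gamma)}\le C\sum_y\E G(0,y)e^{\theta\cdot y-c|y|}<\infty .
\]
Together with Lemma \ref{lem:bad}, this shows that
\begin{equation}\label{eq:gap0}
\sum_{\gamma\in\cN,\,\rad(\gamma)=D}W(\gamma)e^{\theta\cdot Y}\le Ce^{-c_3D}
\end{equation}
for some $c_3>0$ and all $D$.

It remains to insert the factor $N$. Let $T$ be the time at which the walk is killed or leaves $B(0,D)$. For $j\ge1$, the Markov property gives
\[
\sum_{\gamma:\,\gamma_0=0,\ \rad(\gamma)\le D}w(\gamma)N^j\le E_{0,\omega}T^{j+1}\le(j+1)!\Big(\sum_{|y|\le D}G(y,y)\Big)^{j+1}.
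\]
By Lemma \ref{lem:basic}, the expectation of the right-hand side is at most polynomial in $D$. By H\"older's inequality and \eqref{eq:gap0},
\[
\sum_{\gamma\in\cN,\,\rad(\gamma)=D}W(\gamma)Ne^{\theta\cdot Y}\le\big(Ce^{-c_3D}\big)^{1-1/j}\big(C_j(1+D)^{d(j+1)}e^{|\theta|_1D}\big)^{1/j}.
\]
For $j$ large this decays exponentially in $D$, and Proposition \ref{prop:gap} follows. \qed

\appendix
\section{Auxiliary results and proof of Lemma \ref{lem:basic}}

\subsection{Consequences of condition $(T)$}

We use the following facts from \cite{SZ99,Sz01,Sz02}. Let $d\ge2$, assume $(T)$, and let $\ell\cdot v>0$. Then $q>0$, and there are regeneration times $0=\tau_0<\tau_1<\cdots$ in direction $\ell$. From time $\tau_1$ on, the level is positive. Under $P_0$, the pieces of the walk between $\tau_n$ and $\tau_{n+1}$, shifted to the origin, are independent, and they are identically distributed for $n\ge1$. Their radii have a finite exponential moment, and for $n\ge1$ their mean displacement $\mu$ is a positive multiple of $v$. Finally, $\tau_1$ has moments of all orders \cite[Theorem 3.4]{Sz01}; this rests on Sznitman's atypical quenched exit estimate.

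It follows at once that
\begin{equation}\label{eq:radius}
P_0\big(|X_m|\ge t\text{ and }\ell\cdot X_n\le0\text{ for some }m\le n\big)\le Ce^{-ct}.
\end{equation}
Also $G(0,0)\le E_{0,\omega}\tau_1$, so $G(0,0)$ has moments of all orders.

Let $y$ make an angle at least $\alpha>0$ with $v$. Then $|y-n\mu|\ge c(|y|+n)$ for all $n\ge0$. If $y$ is visited between $\tau_n$ and $\tau_{n+1}$, then $|X_{\tau_n}-n\mu|$ plus the radius of this piece is at least $c(|y|+n)$. By the exponential Chebyshev inequality this has probability at most $Ce^{-c(|y|+n)}$. Summing over $n$ and using $F\le1$, we get
\begin{equation}\label{eq:cone}
\|F(0,y)\|_p\le Ce^{-c|y|}
\end{equation}
for all such $y$ and all $p\ge1$, with constants depending on $\alpha$ and $p$.

\begin{lemma}\label{lem:green}
Let $d\ge4$ and assume $(T)$. For each $m\ge1$ there is $C$ such that $\|G(0,y)\|_m\le C(1+|y|)^{-7/5}$ for all $y$.
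\end{lemma}

\begin{proof}
It suffices to prove the bound for $F(0,y)$, with $m$ arbitrary. We may assume $v\cdot e_1>0$. Let $T_n$ be the hitting time of $H_n:=\{x:x\cdot e_1=n\}$. We use the following special case of \cite[Lemma A.10]{DR12}, which is based on \cite{Be12}. For each $\vartheta\in(0,1]$, outside an event whose probability decays faster than any power of $L$,
\[
P_{0,\omega}(X_{T_n}\in Q)\le L^{(\vartheta-1)(d-1)+o(1)}
\]
for all $n$ with $L^2/2\le n\le L^2$ and all cubes $Q\subset H_n$ of side $\lceil L^\vartheta\rceil$. Take $\vartheta=1/30$ and $L=\lceil\sqrt n\rceil$. Since $(1-\vartheta)(d-1)/2>7/5$, we obtain
\[
\sup_{x\in H_n}\|P_{0,\omega}(X_{T_n}=x)\|_{2m}\le Cn^{-7/5}.
\]
By \eqref{eq:cone} we need only consider $y\ne0$ with $n:=y\cdot e_1\ge c|y|$. Then
\[
F(0,y)=\sum_{x\in H_n}P_{0,\omega}(X_{T_n}=x)F(x,y).
\]
The vectors $y-x$ are orthogonal to $e_1$, so \eqref{eq:cone} applies to $F(x,y)$. The Cauchy--Schwarz inequality finishes the proof.
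\end{proof}

\subsection{Environments with killing}

\begin{lemma}\label{lem:kill}
Let $d\ge2$ and assume {\rm(I)}. Then $G(0,0)$ has moments of all orders. Let $S_r$ be the $P_{0,\omega}$-probability that the walk reaches distance $r$ from $0$. For every $M>0$ and all $p$ large enough, $\E S_r^p\le Ce^{-Mr}$ for all $r$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ such that $\sum_e\omega(0,e)\le1-\varepsilon$ with positive probability, and call a site with this property \emph{marked}. Let $t$ be the distance from $0$ to the nearest marked site. Then $G(0,0)\le\varepsilon^{-1}\kappa^{-dt}$ and $\PP(t>s)\le e^{-cs^d}$. This gives the first assertion.

Partition $\Z^d$ into cubes of side $k$. A cube is unmarked, meaning that it contains no marked site, with probability at most $e^{-ck^d}$. After entering any other cube, the walk is killed before leaving it with probability at least $\delta:=\varepsilon\kappa^{dk}$.

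Let $r\ge k$ and $n:=\lfloor r/k\rfloor$. A walk which reaches distance $r$ leaves each of the first $n$ cubes it visits, and these form a connected set containing the cube of the origin. There are at most $C^n$ such sets. So outside an event of probability $(Ce^{-ck^d/2})^n$, each of them has at most $n/2$ unmarked cubes, and then $S_r\le(1-\delta)^{n/2}$. Since $d\ge2$, the exceptional probability is at most $e^{-Mr}$ for $k$ large. Now take $p$ large.
\end{proof}

\subsection{Proof of Lemma \ref{lem:basic}}

We have shown above that $G(0,0)$ has moments of all orders. We claim that for some $\theta_0$,
\[
\|F(0,z)\|_{3p}\,e^{\theta_0\cdot z}\le Ce^{-c|z|}\qquad\text{for all }z.
\]
In case (I) this holds with $\theta_0=0$, by Lemma \ref{lem:kill}. In case (II) take $\theta_0=-\varepsilon v$ with $\varepsilon>0$ small. Use $F\le1$ if the angle between $z$ and $v$ is below $\pi/4$, and \eqref{eq:cone} otherwise. Since
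\[
G_r(0,y)\le\sum_{|z|=r}F(0,z)F(z,y)G(y,y),
\]
the lemma follows from H\"older's inequality. \qed

\subsection{Lattice animals}

Let $\mathcal A_n$ be the family of connected subsets of $\Z^d$ which contain $0$ and have at most $n$ sites. Martin \cite{Ma02} proved that for $d\ge2$ and an i.i.d.\ nonnegative field $\xi$,
\[
\E\max_{A\in\mathcal A_n}\sum_{z\in A}\xi(z)\le C(d)\,n\int_0^\infty\PP(\xi(0)>s)^{1/d}\,ds .
\]
The integral is at most $(d+1)\|\xi(0)\|_{d+1}$.

\begin{lemma}\label{lem:animals}
For $r\ge0$ let $\xi_r(0)\ge0$ be a function of the environment in $B(0,r)$, and let $\xi_r(z)$ be its translates. Then
\[
\E\max_{A\in\mathcal A_n}\sum_{z\in A}\sum_r\xi_r(z)\le C(d)\,n\sum_r(2r+1)^d\|\xi_r(0)\|_{d+1}.
\]
\end{lemma}

\begin{proof}
For each $r$, split $\Z^d$ into the cosets of $(2r+1)\Z^d$. On each coset the $\xi_r(z)$ are i.i.d. Extend them by independent copies to an i.i.d.\ field on $\Z^d$, apply Martin's bound, and sum over the cosets and over $r$.
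\end{proof}

\end{document}
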